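\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\newcommand{\pt}{\mathbf{x}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ord}{\operatorname{ord}}

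\title[Graded algebras of affine extensions]{The graded algebras of affine extensions of $\SL_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hed\'en asked which sequences of ideals in $\C[x,y]$ come from affine extensions of the principal $\G_a$-bundle $\SL_2\to\A^2_*$, and he realized two families. Both have the form $\langle x^\alpha y^\beta;\ \alpha/a+\beta/b\geq\nu\rangle$. We determine all rational pairs $(a,b)$ for which this sequence occurs. We also show that the powers of an ideal primary to the origin occur if and only if the ideal is integrally closed, and that the rational powers of any such ideal occur from an explicit exponent on. Finally, we give a smooth extension whose graded algebra is not finitely generated.
\end{abstract}

\maketitle

\section{Introduction}

The quotient morphism of a nontrivial $\G_a$-action on a complex normal affine threefold is a principal bundle over a dense open subset of the quotient surface. To study the case where only one regular point is missing from this subset, Hed\'en introduced the following notion.

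\begin{definition}[\cite{Hed16}]
Let $S$ be a normal affine surface, $\pt\in S$ a regular closed point and $S_*=S\setminus\{\pt\}$. An \emph{affine extension} of a principal $\G_a$-bundle $P\to S_*$ is a normal affine $\G_a$-variety $\hat P$ with an invariant morphism to $S$, whose part over $S_*$ is identified equivariantly with $P$.
\end{definition}

The basic case is $\SL_2\to\A^2_*$, from which all other nontrivial bundles are obtained locally by pullback \cite[Prop.~3.1]{Hed16}. Put $R=\C[x,y]$ and $\fm=\langle x,y\rangle$. If $\Spec(B)$ is an affine extension of $\SL_2$ and $D$ is the locally nilpotent derivation of the action, the filtration $B_{\leq\nu}=\ker D^{\nu+1}$ has the graded algebra
$$
\gr_D(B)=\bigoplus_{\nu\geq0}\fm_\nu(B)t^\nu\subset R[\fm t],\qquad \fm_\nu(B)=D^\nu(B_{\leq\nu}).
$$
The ideals $\fm_\nu(B)$, $\nu>0$, are $\fm$-primary. We say that a graded subalgebra of $R[t]$ \emph{occurs} if it equals $\gr_D(B)$ for some affine extension of $\SL_2$. Hed\'en asked which algebras occur \cite[Question~4.10]{Hed16}.

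His main theorem concerns the algebras
$$
C(a,b)=\bigoplus_{\substack{\alpha,\beta,\nu\geq0\\ \alpha/a+\beta/b\geq\nu}}\C\,x^\alpha y^\beta t^\nu ,
$$
which are contained in $R[\fm t]$ exactly when $a,b\geq1$. It states that $C(a,b)$ occurs if $a=b\geq 3$ is an integer, and also if $a=(p+q)/p$ and $b=(p+q)/q$ for coprime positive integers $p,q$ \cite[Thm.~4]{Hed16}. The second family consists of the rational points with $a,b>1$ on the hyperbola $(a-1)(b-1)=1$. Later, Dubouloz, Hed\'en and Kishimoto classified the extensions that are $\A^1$-bundles over the blowup of $\pt$, as well as a class of extensions with proper action \cite{DHK20}. They studied the Rees algebra of the filtration in \cite{DHK19}, with further applications to extensions.

In sections~\ref{sec:construction} and~\ref{sec:obstruction} we answer the question for all $C(a,b)$ with rational parameters.

\begin{theorem}\label{thm:ab}
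Let $a,b\geq1$ be rational numbers. The algebra $C(a,b)$ occurs if and only if one of the following holds:
\begin{enumerate}[$(1)$]
\item $(a-1)(b-1)\geq1$;
\item $(a-1)(b-1)=1-\frac1n$ for an integer $n\geq1$ such that $na$ or $nb$ is an integer.
\end{enumerate}
\end{theorem}

Thus Hed\'en's hyperbola bounds the region in which everything occurs. Up to order, the pairs below it that occur are $(1,b)$ and $(1+\frac jn,1+\frac{n-1}j)$ with integers $n\geq2$, $j\geq1$. For instance, when $a$ is rational, the sequence $\fm^{\lceil a\nu\rceil}$ comes from an extension exactly when $a=1$ or $a\geq2$. The hard part of the theorem is necessity, since an extension need not inherit any torus action from its graded algebra.

Next we turn to arbitrary ideals. Let $I$ be $\fm$-primary, and let $F_1,\dots,F_r$ be the exceptional curves of its normalized blowup. The orders $w_j$ along the $F_j$ are the Rees valuations of $I$. Let $\kappa_j=1+\ord_{F_j}(dx\wedge dy)$ be their log discrepancies. For rational $\lambda>0$ put
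$$
C(I,\lambda)=\bigoplus_{\nu\geq0}\fc_\nu t^\nu,\qquad \fc_\nu=\{g\in R;\ w_j(g)\geq\nu\lambda\, w_j(I)\text{ for all }j\}.
$$
Every normal finitely generated algebra $R\oplus\bigoplus_{\nu>0}\fc_\nu t^\nu$ with $\fm$-primary $\fc_\nu$ has this form: it equals $C(\fc_k,1/k)$ if its $k$-th Veronese subalgebra is generated by $\fc_kt^k$. Set
$$
\lambda_-(I)=\min_j\frac{\kappa_j}{w_j(I)},\qquad \lambda_+(I)=\max_j\frac{\kappa_j}{w_j(I)}.
$$

\begin{theorem}\label{thm:general}
Let $I$ be an $\fm$-primary ideal and $\lambda$ a rational number.
\begin{enumerate}[$(1)$]
\item If $\lambda\geq\lambda_+(I)$, then $C(I,\lambda)$ occurs.
\item If $\lambda\geq\lambda_-(I)$, then a subalgebra of finite codimension in $C(I,\lambda)$ occurs. If moreover $I$ is a monomial ideal, then $C(I,\lambda)$ itself occurs.
\end{enumerate}
\end{theorem}

This is proved in section~\ref{sec:blowups}, together with a version of (1) for every principal $\G_a$-bundle over a punctured surface. The method extends the use of bundles over the blowup of a point in \cite{DHK20} to arbitrary blowups and to $\Q$-divisors. For $I=\langle x^q,y^p\rangle$ both bounds describe the hyperbola above, so by Theorem~\ref{thm:ab} they cannot be lowered. Example~\ref{ex:lines} shows that in (2) the algebra $C(I,\lambda)$ itself need not occur.

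For algebras generated in degree one we again get a complete answer, in section~\ref{sec:degreeone}.

\begin{theorem}\label{thm:degreeone}
Let $I$ be an $\fm$-primary ideal. Then $R[It]$ occurs if and only if $I$ is integrally closed. Moreover, $\fm_1(B)$ is integrally closed for every affine extension $\Spec(B)$ of $\SL_2$.
\end{theorem}

Such an algebra determines its extension \cite[Prop.~4.7]{Hed16}. So the extensions whose graded algebra is generated in degree one correspond bijectively to the integrally closed $\fm$-primary ideals, with $\SL_2$ itself corresponding to $\fm$.

It was left open in \cite[Remark~4.6]{Hed16} whether $\gr_D(B)$ is always finitely generated. We settle this in section~\ref{sec:examples}.

\begin{theorem}\label{thm:nonfg}
There is a smooth affine extension $\Spec(B)$ of $\SL_2$ such that $\gr_D(B)$ is not finitely generated.
\end{theorem}

We do not answer Hed\'en's question for all algebras. The results above give no general criterion for $C(I,\lambda)$ with $\lambda<\lambda_+(I)$, nor for algebras that are not normal or not finitely generated.

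\section{Leading terms}\label{sec:prelim}

Write $A=\cO(\SL_2)=R[u,v]/\langle xv-yu-1\rangle$, with $Du=x$ and $Dv=y$. An affine extension of $\SL_2$ is the same as a normal, finitely generated, $D$-stable $R$-subalgebra $B\subset A$ with $B_x=A_x$ and $B_y=A_y$. With $t=u/x$ we have $D=\partial/\partial t$ and
\begin{equation}\label{eq:charts}
A_x=R_x[t],\qquad A_y=R_y\big[t+\tfrac1{xy}\big].
\end{equation}
The filtration is the one by the degree in $t$, and $\gr_D(B)$ is spanned by the leading terms $\gr(f)$ of the elements $f\in B$. The $R$-module $A_{\leq\nu}$ is generated by the monomials of degree at most $\nu$ in $u,v$, and $\gr_D(A)=R[\fm t]$; see \cite[section~4]{Hed16}. Since $B_{\leq0}=R$, an element $f\in A_{\leq1}$ belongs to $B$ as soon as $Df\in\fm_1(B)$.

We also use the coordinate $z=xv=xyt+1$. Then $u=(z-1)/y$, $v=z/x$ and $D=xy\,\partial/\partial z$, and
\begin{equation}\label{eq:weights}
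A=\bigoplus_{(\xi,\eta)\in\Z^2}x^\xi y^\eta\, z^{\max(0,-\xi)}(z-1)^{\max(0,-\eta)}\,\C[z].
\end{equation}
If $p(z)$ is monic of degree $\nu$, the leading term of $x^\xi y^\eta p(z)$ is $x^{\xi+\nu}y^{\eta+\nu}t^\nu$.

The following standard lemma applies to any filtered $R$-algebra $B$ with $B_{\leq0}=R$. We write $\cR(B)=\bigoplus_\nu B_{\leq\nu}\theta^\nu$ for its Rees algebra.

\begin{lemma}\label{lem:rees}
If $\gr_D(B)$ is finitely generated, so are $\cR(B)$ and $B$. If $f_1,\dots,f_k\in B$ have degrees $\nu_1,\dots,\nu_k$ and $\gr_D(B)$ is finite over $R[\gr(f_1),\dots,\gr(f_k)]$, then $\cR(B)$ is finite over $R[\theta,f_1\theta^{\nu_1},\dots,f_k\theta^{\nu_k}]$, and $B$ is finite over $R[f_1,\dots,f_k]$.
\end{lemma}

\begin{proof}
We have $\cR(B)/\langle\theta\rangle=\gr_D(B)$. By induction on the degree, lifts of homogeneous algebra or module generators of this quotient generate $\cR(B)$ once $\theta$ is adjoined. Setting $\theta=1$ gives the statements about $B$.
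\end{proof}

\section{Extensions with graded algebra $C(a,b)$}\label{sec:construction}

We prove that the conditions in Theorem~\ref{thm:ab} are sufficient. In this section and the next,
$$
\delta=1-(a-1)(b-1)=a+b-ab.
$$
The algebra $C(a,b)$ is the semigroup algebra of the rational cone spanned by $(1,0,0)$, $(0,1,0)$, $(a,0,1)$ and $(0,b,1)$, so it is finitely generated. A monomial $x^{\xi+\nu}y^{\eta+\nu}t^\nu$ with nonnegative exponents lies in it if and only if
\begin{equation}\label{eq:ineq}
b\xi+a\eta+\delta\nu\geq0.
\end{equation}

\begin{proposition}\label{prop:above}
If $\delta\leq0$, then $C(a,b)$ occurs.
\end{proposition}

\begin{proof}
Let $w$ be the monomial valuation with values $b,a,\delta$ on $x,y,z$, and let $B=\{f\in A;\ w(f)\geq0\}$. This algebra is normal and satisfies $B_x=A_x$ and $B_y=A_y$. It is $D$-stable because $w(Df)\geq w(f)+a+b-\delta$. It is also graded with respect to \eqref{eq:weights}. Since $\delta\leq0$, we have $w(x^\xi y^\eta p(z))=b\xi+a\eta+\delta\deg p$. So by \eqref{eq:ineq}, a homogeneous element of $A$ lies in $B$ exactly when its leading term lies in $C(a,b)$. As $C(a,b)\subset\gr_D(A)$, we get $\gr_D(B)=C(a,b)$. By Lemma~\ref{lem:rees}, $B$ is finitely generated.
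\end{proof}

The second construction splits a polygon into two Minkowski summands, one of which is a lattice polygon. This is the mechanism of Altmann's deformations of toric varieties \cite{Alt95}.

\begin{proposition}\label{prop:below}
If $\delta=1/n$ with $n$ a positive integer, and $na$ or $nb$ is an integer, then $C(a,b)$ occurs.
\end{proposition}

\begin{proof}
Put $\ell_0=n(1,a-1)$ and $\ell_1=n(b-1,1)$. For $m=(\xi,\eta)\in\Z^2$ define
$$
\varphi_0(m)=\max(0,-\xi,-\ell_0\cdot m),\qquad \varphi_1(m)=\max(0,-\eta,-\ell_1\cdot m),
$$
and let
$$
B=\bigoplus_{m\in\Z^2}x^\xi y^\eta z^{\lceil\varphi_0(m)\rceil}(z-1)^{\lceil\varphi_1(m)\rceil}\,\C[z].
$$
This is the subalgebra of $A$ on which two valuations are nonnegative, namely the monomial valuations with values $(\ell_k,1)$ on $(x,y,z-k)$, for $k=0,1$. Hence $B$ is normal. The derivation $D$ raises these valuations by at least $na-1\geq0$ and $nb-1\geq0$, so $B$ is $D$-stable. If $\ell_k$ has a zero coordinate, then $n=1$ and the corresponding valuation is nonnegative on all of $A$. Otherwise that valuation is positive on $x$ and $y$. Therefore $B_x=A_x$ and $B_y=A_y$.

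Consider the possibly degenerate triangles with vertices $0,(1,0),\ell_0$ and $0,\ell_1,(0,1)$. In counterclockwise order their edge vectors are
$$
(1,0),\ (a-1)\ell_1,\ -\ell_0\qquad\text{and}\qquad \ell_1,\ -(b-1)\ell_0,\ (0,-1).
$$
Their Minkowski sum thus has the edges $(1,0)$, $a\ell_1$, $-b\ell_0$, $(0,-1)$, and the vertices $0$, $(1,0)$, $\ell_0+\ell_1=n(b,a)$, $(0,1)$. Consequently
$$
\varphi_0(m)+\varphi_1(m)=\max\big(0,-\xi,-\eta,-n(b\xi+a\eta)\big).
$$
By hypothesis one of $\ell_0,\ell_1$ is integral, so $\lceil\varphi_0\rceil+\lceil\varphi_1\rceil=\lceil\varphi_0+\varphi_1\rceil$. Hence $\gr_D(B)$ is spanned by the monomials $x^{\xi+\nu}y^{\eta+\nu}t^\nu$ with $\nu\geq\varphi_0(m)+\varphi_1(m)$. By \eqref{eq:ineq} it equals $C(a,b)$, and Lemma~\ref{lem:rees} applies again.
\end{proof}

\section{The obstruction below the hyperbola}\label{sec:obstruction}

Throughout this section we assume that $\delta>0$ and that $B$ is an affine extension with $\gr_D(B)=C(a,b)$. Write $a=a_1/a_2$ and $b=b_1/b_2$ in lowest terms, and choose $f,g\in B$ with
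$$
\gr(f)=x^{a_1}t^{a_2},\qquad \gr(g)=y^{b_1}t^{b_2}.
$$
Since $\delta>0$, we have $xyt\in C(a,b)$, and therefore $z\in B$. As $C(a,b)$ is normal, certain products of $f$, $g$ and $z$ have approximate roots in $B$. We shall turn these into divisibility conditions by counting zeros.

On $\SL_2$ consider the function
$$
\Phi=\max\big(|f|^{1/a_2},|g|^{1/b_2}\big).
$$
Call an element $\rho\in B_{\leq N}$ \emph{$N$-small} if all monomials $x^\alpha y^\beta$ in its coefficient of $t^N$ satisfy the strict inequality $\alpha/a+\beta/b>N$. In particular, the elements of $B_{\leq N-1}$ are $N$-small.

\begin{lemma}\label{lem:size}
For $\rho\in B_{\leq N}$, the function $|\rho|/\max(1,\Phi)^N$ is bounded on the set where $|x|,|y|\leq1$. If $\rho$ is $N$-small, then $\rho/\Phi^N\to0$ as $(x,y,\Phi^{-1})\to0$.
\end{lemma}

\begin{proof}
The algebra $C(a,b)$ is finite over $R[\gr(f),\gr(g)]$. By Lemma~\ref{lem:rees}, the element $\rho\theta^N$ satisfies a homogeneous integral equation over $R[\theta,f\theta^{a_2},g\theta^{b_2}]$. Setting $\theta=1$ gives $\rho^l+c_1\rho^{l-1}+\dots+c_l=0$, where $c_k$ is an $R$-linear combination of products $f^ig^j$ with $ia_2+jb_2\leq kN$. This proves the first claim.

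A monomial $x^\alpha y^\beta t^N$ with $\alpha/a+\beta/b>N$ has a power in $\fm\, C(a,b)$. So if $\rho$ is $N$-small, then for some $k$ we can write $\rho^k=x\rho_1+y\rho_2+\rho_3$ with $\rho_1,\rho_2\in B_{\leq kN}$ and $\rho_3\in B_{\leq kN-1}$. Now apply the first claim to $\rho_1,\rho_2,\rho_3$.
\end{proof}

\begin{proposition}\label{prop:root}
Let $c\geq1$ and $i,j\geq0$ be integers with $i$ and $j$ prime to $c$, and put $N=ia_2+jb_2$. Suppose that
\begin{equation}\label{eq:root}
h^c=Q(z)f^ig^j+\rho,
\end{equation}
where $h\in B$, the polynomial $Q\in\C[z]$ is monic, and $\rho$ is $N$-small. Then $Q(z)\,(z-1)^{ia_2}z^{jb_2}$ is a $c$-th power in $\C[z]$.
\end{proposition}

\begin{proof}
Regard the elements of $A$ as Laurent polynomials in $x,y$ with coefficients in $\C[z]$. For a pair $\omega=(\omega_1,\omega_2)$ of positive real weights on $x,y$, let $\omega(f)$ be the lowest weight in $f$, and $f_\omega$ the sum of the terms of that weight. We say that $f$ \emph{dominates} at $\omega$ if $\omega(f)/a_2\leq\omega(g)/b_2$, and that $g$ dominates if $\omega(g)/b_2\leq\omega(f)/a_2$. Brackets denote classes in $\C(x,y,z)^*$ modulo $c$-th powers.

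\emph{Step 1: the extreme weights.} Put
\begin{align*}
f^\circ&=x^{a_1-a_2}u^{a_2}=x^{a_1-a_2}y^{-a_2}(z-1)^{a_2},\\
g^\circ&=y^{b_1-b_2}v^{b_2}=x^{-b_2}y^{b_1-b_2}z^{b_2}.
\end{align*}
Since $f-f^\circ\in A_{\leq a_2-1}$, all exponents of $x$ and $y$ in $f-f^\circ$ are greater than $-a_2$. Likewise those in $g-g^\circ$ are greater than $-b_2$. So for $\omega$ near $(1,0)$, the function $g$ dominates and $g_\omega=g^\circ$. For $\omega$ near $(0,1)$, the function $f$ dominates and $f_\omega=f^\circ$.

\emph{Step 2: weights at which both functions dominate.} Let $\mu=\omega(f)/a_2=\omega(g)/b_2$. The terms $f^\circ$ and $g^\circ$ show that
$$
\mu\leq\min\big((a-1)\omega_1-\omega_2,\ (b-1)\omega_2-\omega_1\big),
$$
which is negative because $(a-1)(b-1)<1$. Evaluate \eqref{eq:root} at $(s^{\omega_1}x,s^{\omega_2}y,z)$, where $(x,y,z)$ is general and $s\to0^+$. Then $\Phi$ grows like $s^\mu$, and $\rho=o(s^{N\mu})$ by Lemma~\ref{lem:size}. Hence
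\begin{equation}\label{eq:tie}
h_\omega^c=Q(z)f_\omega^ig_\omega^j .
\end{equation}

\emph{Step 3: if $g$ dominates at $\omega$, then $[g_{\omega'}]=[g_\omega]$ for all $\omega'$ near $\omega$; and likewise for $f$.} If $\omega_1/\omega_2$ is irrational, then $g_{\omega'}=g_\omega$. Otherwise we may scale $\omega$ to a pair of coprime integers. Choose integers $k_1,k_2$ with $\omega_1k_2-\omega_2k_1=1$, and make the monomial change of coordinates $x=s^{\omega_1}\tau^{k_1}$, $y=s^{\omega_2}\tau^{k_2}$. Then
$$
f=s^{\omega(f)}\big(\bar f(\tau,z)+O(s)\big),\qquad g=s^{\omega(g)}\big(\bar g(\tau,z)+O(s)\big),
$$
with nonzero $\bar f,\bar g\in\C[z][\tau^{\pm1}]$.

It suffices to show that, for general $z$ of large absolute value, every zero $\tau_0\in\C^*$ of $\bar g(\cdot,z)$ has multiplicity divisible by $c$. Indeed, $\bar g$ is then a unit times a $c$-th power in $\C(z)[\tau^{\pm1}]$. So $g_\omega$ has the same class as its highest and its lowest term in $\tau$, and these are the initial forms of $g$ on the two sides of $\omega$.

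Lemma~\ref{lem:size}, applied to $z\in B_{\leq1}$, shows that $\Phi\to\infty$ as $|z|\to\infty$, uniformly for $0<|x|,|y|\leq1$. For large $|z|$, the functions $f$ and $g$ therefore have no common zero in this region, and the ratio
$$
r=|f|^{1/a_2}\big/|g|^{1/b_2}\in[0,\infty]
$$
is continuous there. Where $\frac12\leq r\leq2$ we have $|f^ig^j|\geq(\Phi/2)^N$. By the second part of Lemma~\ref{lem:size}, for large $|z|$ and small $|x|,|y|$ we get
\begin{equation}\label{eq:rouche}
|\rho|<|Q(z)f^ig^j|\qquad\text{wherever }\tfrac12\leq r\leq2.
\end{equation}

Fix a general such $z$. Let $\Delta\subset\C^*$ be a closed disc centered at $\tau_0$ that contains no other zero of $\bar f\bar g$. Take it so small that the maximum of $|\bar f|^{1/a_2}/|\bar g|^{1/b_2}$ on $\partial\Delta$ is less than twice its minimum. Next fix $s>0$ very small, and regard $f,g,h,\rho$ as holomorphic functions of $\tau$. Then \eqref{eq:rouche} holds on $\Delta$. By Hurwitz's theorem, $f$ and $g$ have $\ord_{\tau_0}\bar f$ and $\ord_{\tau_0}\bar g$ zeros in $\Delta$. Also, $r$ varies by a factor less than $2$ on $\partial\Delta$, so it omits some value $r_1\in[\frac12,2]$ there.

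Suppose that $r<r_1$ on $\partial\Delta$. The open set $\Omega=\{\tau\in\Delta;\ r>r_1\}$ contains all zeros of $g$ in $\Delta$ and no zero of $f$, and $r=r_1$ on $\partial\Omega$. By \eqref{eq:rouche} and Rouch\'e's theorem, $h^c$ and $Q(z)f^ig^j$ have the same number of zeros in $\Omega$. Thus $c$ divides $j\ord_{\tau_0}\bar g$, and hence $\ord_{\tau_0}\bar g$.

Suppose instead that $r>r_1$ on $\partial\Delta$. The same argument, with $f$ and $g$ exchanged, shows that $c$ divides $\ord_{\tau_0}\bar f$. If only $g$ dominated at $\omega$, then $r$ would tend to $0$ on $\partial\Delta$ as $s\to0$. So in the present case both dominate, and \eqref{eq:tie} shows that $c$ divides $\ord_{\tau_0}\bar g$ too. This proves the claim for $g$, and the proof for $f$ is symmetric.

\emph{Step 4: conclusion.} Put $\chi(\omega)=[Qg_\omega^j]$ if $g$ dominates, and $\chi(\omega)=[f_\omega^{-i}]$ if $f$ dominates. This is well defined by \eqref{eq:tie}. Domination is a closed condition, so $\chi$ is locally constant by Step~3, and therefore constant. By Step~1, the product $Q\,(f^\circ)^i(g^\circ)^j$ is a $c$-th power in $\C(x,y,z)$. The proposition follows.
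\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:ab}$]
Sufficiency is given by Propositions~\ref{prop:above} and~\ref{prop:below}. It remains to deduce condition (2) from the assumptions of this section. We apply Proposition~\ref{prop:root} twice.

First let $c=\gcd(a_1,b_1)$, $i=b_2$ and $j=(c-1)a_2$. Then $i$ and $j$ are prime to $c$, and $N=ca_2b_2$. The monomial $\gr(f^ig^j)=x^{ia_1}y^{jb_1}t^N$ is the $c$-th power of a monomial of $C(a,b)$. Let $h\in B$ have the latter as its leading term. Then $h^c-f^ig^j\in B_{\leq N-1}$, and Proposition~\ref{prop:root} with $Q=1$ shows that $c$ divides $b_2$. Since $c$ also divides $b_1$, we conclude that
$$
\gcd(a_1,b_1)=1.
$$

Now let $d=\delta a_2b_2=a_1b_2+a_2b_1-a_1b_1$. This is a positive integer, and it is prime to $a_1b_1$ by what we have just shown. Choose new integers $0\leq i,j<d$ such that
$$
1+ia_1=d\alpha,\qquad 1+jb_1=d\beta
$$
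with integers $\alpha,\beta$. Then $i$ and $j$ are prime to $d$, and $1\leq\alpha\leq a_1$, $1\leq\beta\leq b_1$. For $N=ia_2+jb_2$ we have $a_1b_1(N+1)\equiv-d\equiv0\pmod d$, so $N+1=d\nu$ for an integer $\nu$. The monomial $x^\alpha y^\beta t^\nu$ has $d$-th power $\gr(zf^ig^j)$, so it is the leading term of some $h\in B$. Then $h^d-zf^ig^j\in B_{\leq N}$. We examine its coefficient of $t^N$.

If $\psi\in A$ has leading term $x^ky^lt^m$, write
$$
\psi=x^ky^l\big(t^m+\sigma(\psi)t^{m-1}+\cdots\big).
$$
The map $\sigma$ takes products to sums. As $\psi$ differs from a monomial in $x,y,u,v$ by an element of $A_{\leq m-1}$, we have $\sigma(\psi)\in\C\,(xy)^{-1}+x^{-k}y^{-l}R$. So $\sigma(h),\sigma(z),\sigma(f),\sigma(g)$ all lie in $x^{-a_1}y^{-b_1}R$. The coefficient in question is
$$
x^{1+ia_1}y^{1+jb_1}\big(d\sigma(h)-\sigma(z)-i\sigma(f)-j\sigma(g)\big).
$$
Its monomials therefore have the form $x^{ia_1+\xi}y^{jb_1+\eta}$ with $\xi>-a_1$ and $\eta>-b_1$. They lie in $\fm_N(B)$, which means that $a_2b_1\xi+a_1b_2\eta\geq0$. If equality holds, then $a_1\mid\xi$ and $b_1\mid\eta$, whence $\xi,\eta\geq0$ and so $\xi=\eta=0$.

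It follows that $h^d-(z-z_0)f^ig^j$ is $N$-small for a suitable constant $z_0$. By Proposition~\ref{prop:root}, the polynomial $(z-z_0)(z-1)^{ia_2}z^{jb_2}$ is a $d$-th power. If $z_0\neq0$, then $d\mid b_2$. In that case $n=1/\delta=a_2b_2/d$ is an integer divisible by $a_2$, so $na\in\Z$. If $z_0=0$, then $d\mid a_2$, and in the same way $n$ and $nb$ are integers.
\end{proof}

\section{Extensions from blowups}\label{sec:blowups}

In this section $P\to S_*$ is any principal $\G_a$-bundle, $R=\cO(S)$, and $\fm$ is the ideal of $\pt$. The definitions of $\gr_D(B)$, $C(I,\lambda)$ and $\lambda_\pm(I)$ carry over, with $x,y$ local coordinates at $\pt$. Let $e\in H^1(S_*,\cO)=H^2_\fm(R)$ be the class of $P$. By \eqref{eq:charts}, the class of $\SL_2$ is annihilated by $\fm$.

Fix an $\fm$-primary ideal $I$. Let $Y\to S$ be a projective morphism from a normal surface which is an isomorphism over $S_*$, such that $I\cO_Y=\cO(-Z_I)$ is invertible. Let $F=\sum F_j$ be its reduced exceptional divisor, and $K=\sum(\kappa_j-1)F_j$ the relative canonical divisor. Put $Z=\lambda Z_I$. An inequality $w(g)\geq\nu\lambda w(I)$ that holds for the Rees valuations holds for all valuations that are nonnegative on $R$ \cite[Ch.~10]{HS06}. So the ideals of $C(I,\lambda)$ are
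$$
\fc_\nu=H^0\big(Y,\cO(-\lceil\nu Z\rceil)\big).
$$
Coherent sheaves on $Y$ have vanishing $H^2$. Their $H^1$ is finite dimensional and can be computed over any affine neighbourhood of $\pt$.

\begin{lemma}\label{lem:duality}
Let $G$ be a Weil divisor supported on $F$, and let $\fj=H^0(Y,\cO(K-G))\subset R$. The image $M$ of $H^1(Y,\cO(G))\to H^1(S_*,\cO)$ consists of the classes annihilated by $\fj$.
\end{lemma}

\begin{proof}
There is an exact sequence $0\to M\to H^2_\fm(R)\to H^2_F(Y,\cO(G))\to0$. Let $\hat R$ be the $\fm$-adic completion. By duality with supports \cite[p.~188]{Lip78}, the Matlis dual of $H^2_F(Y,\cO(G))$ is $\mathrm{Hom}(\cO(G),\omega_Y)\otimes\hat R\simeq\fj\hat R$. Dualizing, we obtain an injection $\fj\hat R\to\hat R$ whose cokernel is the dual of $M$. Since $\fj$ has finite colength, this injection is multiplication by an element of $\hat R$. That element is a unit, because $M$ has finite length. So the dual of $M$ is $\hat R/\fj\hat R$, as claimed.
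\end{proof}

\begin{lemma}\label{lem:vanishing}
If $N$ is a $\Q$-Cartier $\Q$-divisor on $Y$ with $N\cdot F_j\geq0$ for all $j$, then $H^1(Y,\cO(K+\lceil N\rceil))=0$. In particular, for all rational $\mu>0$,
\begin{equation}\label{eq:vanishing}
H^1\big(Y,\cO(K+F-\lceil\mu Z_I\rceil)\big)=0.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $S$ is smooth with trivial canonical bundle. Let $\pi\colon Y'\to Y$ be a log resolution of $(Y,N)$. The relative Kawamata--Viehweg theorem \cite[Thm.~1-2-3]{KMM87} says that $\cO(K_{Y'}+\lceil\pi^*N\rceil)$ has vanishing $H^1$. By the Leray sequence, so does its direct image on $Y$. This direct image is a subsheaf of $\cO(K+\lceil N\rceil)$ whose cokernel has finite support, which proves the first claim. For the second, take $N=-(\mu-\varepsilon)Z_I$ with $\varepsilon>0$ small and rational.
\end{proof}

\begin{proposition}\label{prop:blowup}
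Let $G\leq Z$ be a Weil divisor supported on $F$ such that $H^0(Y,\cO(K-G))$ annihilates $e$.
\begin{enumerate}[$(1)$]
\item If $\sum_{\nu\geq0}h^1(Y,\cO(-\lceil\nu Z\rceil))$ is finite, then $P$ has an affine extension whose graded algebra is contained in $C(I,\lambda)$, with codimension at most this sum.
\item If $H^1(Y,\cO(G-\lceil\nu Z\rceil))=0$ for all $\nu\geq1$, then $P$ has an affine extension with graded algebra $C(I,\lambda)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:duality}, the class $e$ is the restriction of the class of a cocycle $\tau_{ij}\in\cO(G)(U_i\cap U_j)$, for an affine open cover $(U_i)$ of $Y$. So $P$ has fiber coordinates $t_i$ over $U_i\cap S_*$ with $Dt_i=1$ and $t_i-t_j=\tau_{ij}$. Since $G\leq Z$, the sheaves of algebras
$$
\cB|_{U_i}=\bigoplus_{\nu\geq0}\cO(-\lceil\nu Z\rceil)|_{U_i}\,t_i^\nu\subset\C(P)
$$
agree on overlaps. They define a quasi-coherent sheaf $\cB$ on $Y$. Put $B=H^0(Y,\cB)$.

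Over $S_*$, the sheaf $\cB$ is the direct image of $\cO_P$. Hence the part of $\Spec(B)$ over $S_*$ is $P$. The algebra $B$ is $D$-stable because $Z\geq0$. It is also normal. Indeed, $\cB(U_i)$ is the subring of $\C(S)[t_i]$ on which the valuations
$$
\textstyle\sum_k g_kt_i^k\longmapsto\min_k\big(\ord_\Gamma g_k-k\ord_\Gamma Z\big)
$$
are nonnegative, where $\Gamma$ runs through the prime divisors of $U_i$.

The degree filtration of $\cB$ has quotients $\cO(-\lceil\nu Z\rceil)$, so $\gr_D(B)\subset C(I,\lambda)$. The algebra $C(I,\lambda)$ is finitely generated, being the integral closure of $R[I^{k\lambda}t^k]$ in $R[t]$ for a denominator $k$ of $\lambda$. By the Artin--Tate lemma, its subalgebras of finite codimension are finitely generated. In view of Lemma~\ref{lem:rees}, it only remains to bound the codimension of $\gr_D(B)$.

(1) There are exact sequences
$$
0\to\fc_\nu/\fm_\nu(B)\to H^1(\cB_{\leq\nu-1})\to H^1(\cB_{\leq\nu})\to H^1\big(\cO(-\lceil\nu Z\rceil)\big)\to0.
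$$
Taking dimensions and summing over $\nu$ gives the bound.

(2) Fix $\nu\geq1$. Let $\cG$ be the sheaf of local sums $\sum_{k\leq\nu}g_kt_i^k$ with
$$
g_\nu\in\cO(-\lceil\nu Z\rceil),\qquad g_k\in\cO\big(G-\lceil(k+1)Z\rceil\big)\quad\text{for }k<\nu.
$$
As $G\leq Z$, these conditions imply $\operatorname{div}(g_k)\geq kZ$ for all $k$, so $\cG\subset\cB_{\leq\nu}$. They do not depend on $i$, because for $l>k$ we have
$$
\operatorname{div}(g_l\tau_{ij}^{l-k})\geq lZ-(l-k)G\geq(k+1)Z-G.
$$
The kernel of the surjection $\cG\to\cO(-\lceil\nu Z\rceil)$ has a filtration with quotients $\cO(G-\lceil kZ\rceil)$, $1\leq k\leq\nu$. Its $H^1$ therefore vanishes. So every element of $\fc_\nu$ lifts to $B_{\leq\nu}$.
\end{proof}

\begin{corollary}\label{cor:anybundle}
Let $k\geq0$ be an integer with $\fm^{k+1}e=0$. For every $\fm$-primary ideal $I$ and every rational $\lambda\geq k+\lambda_+(I)$, the bundle $P$ has an affine extension with graded algebra $C(I,\lambda)$.
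\end{corollary}

\begin{proof}
Let $Y$ be the normalized blowup of $I$ and $G=K+F+kZ_I$. The assumption on $\lambda$ says that $G\leq Z$. A section $g$ of $\cO(K-G)$ satisfies $w(g)\geq(k+\varepsilon)w(I)$ for some $\varepsilon>0$ and all Rees valuations $w$. The same then holds for the order at $\pt$, so $g\in\fm^{k+1}$. Finally,
$$
G-\lceil\nu Z\rceil=K+F-\lceil(\nu\lambda-k)Z_I\rceil .
$$
By \eqref{eq:vanishing}, Proposition~\ref{prop:blowup}(2) applies.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:general}$]
Part (1) is Corollary~\ref{cor:anybundle} with $k=0$.

For (2), let $Y$ be the normalized blowup of $I$ and $G=\lfloor Z\rfloor$. Since $\lambda w_j(I)\geq\kappa_j$ for some $j$, the divisor $K-G$ has a negative coefficient. Hence $H^0(Y,\cO(K-G))\subset\fm$. As $-Z_I$ is ample, Serre vanishing gives $H^1(Y,\cO(-\lceil\nu Z\rceil))=0$ for large $\nu$; we apply it to each residue class of $\nu$ modulo a denominator of $\lambda$. So Proposition~\ref{prop:blowup}(1) applies.

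If $I$ is monomial, then $Y$ is toric. The strict transform $L$ of $\{xy=0\}$ is $\Q$-Cartier, and $K+F+L=\operatorname{div}(xy)$. For $\nu\geq1$, Lemma~\ref{lem:vanishing} with $N=-(\nu-\varepsilon)Z+\varepsilon L$ gives $H^1(Y,\cO(-\lceil\nu Z\rceil))=0$. Also $H^1(Y,\cO_Y)=0$, because $\pt$ is a regular point. Thus the codimension is zero.
\end{proof}

\section{Algebras generated in degree one}\label{sec:degreeone}

From now on $P=\SL_2$ and $R=\C[x,y]$ again.

\begin{proof}[Proof of Theorem~$\ref{thm:degreeone}$]
Let $I$ be integrally closed. Suppose first that $I\not\subset\fm^2$. After a linear change of coordinates, induced by left multiplication on $\SL_2$, we have $I=\langle x-yp(y),y^k\rangle$ for a polynomial $p$. The substitution $x\mapsto x-yp(y)$, $u\mapsto u-p(y)v$ is an automorphism of $A$ commuting with $D$. So we may assume that $I=\langle x,y^k\rangle$. Then $R[It]=C(1,k)$ occurs by Proposition~\ref{prop:below}.

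Now suppose that $I\subset\fm^2$. By Zariski's theorem all powers of $I$ are integrally closed \cite[Ch.~14]{HS06}, so $R[It]=C(I,1)$. Let $Y$ be the normalized blowup of $\fm I$, and take $G=Z=Z_I$. Along the curve that corresponds to the order at the origin, $K-G$ has coefficient $1-\ord(I)<0$. Hence $H^0(Y,\cO(K-G))\subset\fm$. Each $\cO(-\nu Z)$ is a quotient of a free sheaf, so its $H^1$ vanishes along with $H^1(Y,\cO_Y)$. By Proposition~\ref{prop:blowup}(1), the algebra $R[It]$ occurs.

Conversely, let $B$ be any affine extension. Put $I=\fm_1(B)$ and let $\bar I$ be its integral closure. We have just constructed an extension $B'$ with $\gr_D(B')=R[\bar It]$. Choose $f_1,\dots,f_k\in B_{\leq1}$ such that the $Df_i$ generate $I$. These elements lie in $B'$ as well. Since $R[\bar It]$ is finite over $R[It]$, Lemma~\ref{lem:rees} shows that $B'$ is finite over $R[f_1,\dots,f_k]\subset B$. As $B$ is normal, we get $B'\subset B$. Hence $\bar I=\fm_1(B')\subset I$.
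\end{proof}

\section{Two examples}\label{sec:examples}

The first example shows that passing to a subalgebra in Theorem~\ref{thm:general}(2) can be necessary.

\begin{example}\label{ex:lines}
Let $l_1,\dots,l_7$ be pairwise independent linear forms, none proportional to $x$, and let
$$
I=\fm\prod_{i=1}^7\big(\langle l_i\rangle+\fm^{15}\big).
$$
The Rees valuations of $I$ are the order at the origin and the monomial valuations $w_i$ with $w_i(l_i)=15$, $w_i(x)=1$. We have $\ord(I)=8$ and $w_i(I)=22$, with log discrepancies $2$ and $16$. So $\lambda_-(I)=\frac14$. We claim that $C(I,\frac14)$ does not occur.

The product $g=l_1\cdots l_7$ has order $7$ and $w_i(g)=21$, so $g\in\fc_3$. If $\gr_D(B)=C(I,\frac14)$, then $B$ contains an element $f=gt^3+g_2t^2+g_1t+g_0$ with $g_k\in R_x$. It also contains
$$
(Df)^2-\tfrac32fD^2f=(g_2^2-3gg_1)t^2+\cdots,
$$
so $g_2^2-3gg_1\in\fc_2$. The restriction of an element of $\fc_2$ to a line $l_i=0$ vanishes at the origin to order at least $11$. Thus the restriction of $g_2$ to each of the seven lines vanishes to order at least $6$.

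By \eqref{eq:charts} we have $g_2-3g/(xy)\in R_y$. In particular $xg_2\in R_x\cap R_y=R$. The part of degree $6$ of $xg_2$ vanishes on seven lines, so it is zero. Taking the part of degree $5$ in $g_2-3g/(xy)$, we find $g/(xy)\in R_y$. This is impossible, since $x$ does not divide $g$.
\end{example}

The second example is a modification of the kind used in \cite[section~7]{Hed16}. We choose its center so as to reproduce Zariski's construction of a section ring that is not finitely generated \cite{Zar62}.

\begin{proof}[Proof of Theorem~$\ref{thm:nonfg}$]
Give $x,y$ weight $1$ and $u,v$ weight $-1$. The map $([x:y],[u:v])$ makes $\SL_2$ a principal $\G_m$-bundle over the affine surface $V=(\PP^1\times\PP^1)\setminus\{xv=yu\}$. The part of $A$ of weight $k$ is $H^0(V,L^k)$, where $L=\cO(1,0)|_V$.

Let $\Gamma\subset\PP^1\times\PP^1$ be a smooth curve of bidegree $(2,2)$; it has genus one. Choose distinct points $p_1,\dots,p_{10}\in\Gamma\cap V$ such that the line bundle $\cO(2,3)|_\Gamma(-\sum p_i)$, which has degree zero, is not torsion. Let $J\subset\cO_V$ be the ideal sheaf of these points, and put
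$$
B=\bigoplus_{k\geq0}H^0(V,L^k)\oplus\bigoplus_{k>0}H^0(V,J^kL^{-k})\subset A.
$$
Clearly $R\subset B$, $B_x=A_x$ and $B_y=A_y$. Over the affine open set $U=\{x\neq0\}\subset V$, the algebra $B$ becomes the extended Rees algebra $\cO(U)[x,Jx^{-1}]$. This is smooth of finite type. It is stable under $D$, because $Dx=0$ and $D(\cO(U))\subset x^2\cO(U)$. The same holds over $\{y\neq0\}$. So $\Spec(B)$ is a smooth affine extension of $\SL_2$.

Let $X$ be the blowup of $\PP^1\times\PP^1$ at the ten points, with exceptional curves $E_i$, and let $M=\cO(2,3)-\sum E_i$. Homogenization with $xv-yu$ identifies the part of weight $-k$ of $A_{\leq\nu}$ with the forms of bidegree $(\nu-k,\nu)$. Hence the part of weight $-k$ of $B_{\leq3k}$ is $H^0(X,kM)$. If we give $\theta$ the weight $\frac13$, the weight zero subalgebra of $\cR(B)$ is therefore $\bigoplus_{k\geq0}H^0(X,kM)$.

The class $M$ is the sum of the strict transform $\tilde\Gamma$ and the nef class $\cO(0,1)$. We have $M\cdot\tilde\Gamma=0$ and $M^2=2$, so $M$ is nef and big. It is not semiample, since its restriction to $\tilde\Gamma$ has degree zero and is not torsion. The section ring of a nef and big divisor is finitely generated only if the divisor is semiample \cite[Thm.~2.3.15]{Laz04}. So $\cR(B)$ has a ring of $\G_m$-invariants that is not finitely generated. Then $\cR(B)$ is not finitely generated, and by Lemma~\ref{lem:rees} neither is $\gr_D(B)$.
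\end{proof}

\end{document}
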